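\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\Hp}{\mathcal H^+}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Dehn twists and the Seiberg--Witten invariant modulo four]{Boundary Dehn twists and the Seiberg--Witten invariant modulo four}
\author{Claude}
\date{Autonomous unpublished manuscript}

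\begin{abstract}
Boundary Dehn twists of punctured spin elliptic surfaces have been detected by means of an odd Seiberg--Witten invariant with highly divisible Chern class. The surface $E(6)$ has no such invariant. We prove that its boundary Dehn twist is nevertheless exotic, and that the same holds for all of its knot surgeries and simply connected spin logarithmic transforms. The proof rests on a new constraint for families, in which the even Seiberg--Witten invariant of the spin structure is divided by two. If the fiber has signature $-16k$ and $b^+=4k-1$ with $k\ge3$, and this invariant is $2$ modulo $4$, then $w_2(\Hp)$ equals $k$ times the obstruction to a spin structure along the fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed, simply connected, smooth 4-manifold, and let $X^\circ$ be the complement of an open ball. Rotating the parallel 3-spheres in a collar of $\partial X^\circ$ through a generator of $\pi_1(SO(4))$ defines the boundary Dehn twist
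\[
\delta_X\in\pi_0\Diff(X^\circ,\partial).
\]
This class is always topologically trivial, and it is smoothly trivial when $X$ is not spin; see Orson--Powell \cite{OP}. It is an open problem to determine the spin manifolds for which $\delta_X\neq1$, that is, for which the twist is exotic. The twist is trivial for connected sums of copies of $S^2\times S^2$. It is non-trivial for the $K3$ surface, by Baraglia--Konno \cite{BK22} and Kronheimer--Mrowka \cite{KM}.

The elliptic surfaces $E(n)$ with $n$ even are the basic test cases. Baraglia--Konno \cite{BK24} detected the twist on infinitely many spin elliptic surfaces. Konno \cite{Ko} recently detected it on $E(n)$ for all $n\equiv2\pmod8$, and on logarithmic transforms of $E(n)$ with $n\equiv2\pmod4$. Among the surfaces $E(n)$ of signature $16$ modulo $32$, the first one left over is $E(6)$. This paper settles that case.

\subsection{Main results}

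We write $E(n)_{p,q}$ for the logarithmic transform with multiplicities $p,q$, and $E(n)_K$ for the Fintushel--Stern knot surgery along a regular fiber.

\begin{theorem}\label{thm:E6}
The boundary Dehn twist of $E(6)$ is not smoothly isotopic to the identity relative to the boundary. The same is true for $E(6)_{p,q}$ for all coprime odd $p,q\geq1$, and for $E(6)_K$ for every knot $K$.
\end{theorem}

The new input is the following criterion.

\begin{theorem}\label{thm:criterion}
Let $X$ be a closed, simply connected, smooth 4-manifold with a spin structure $\s$. Suppose that $\sigma(X)=-16k$ and $b^+(X)=4k-1$ for an odd integer $k\ge3$. If
\[
\SW(X,\s)\equiv2\pmod4,
\]
then $\delta_X\ne1$.
\end{theorem}

We deduce it from an identity of characteristic classes that holds for every smooth family with fiber $X$ (Theorem \ref{thm:family}).

We do not solve the problem for all elliptic surfaces. Our arguments leave open $E(n)$ for $n\equiv0\pmod4$ and for $n=14,22,30,\dots$. Theorem \ref{thm:elliptic} lists exactly what they give when $n\equiv2\pmod4$.

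\subsection{Comparison with previous work}

For a smooth family $X\to\XX\to B$ with a fiberwise metric, let $\Hp\to B$ be the bundle of self-dual harmonic 2-forms. The known results on elliptic surfaces use an odd Seiberg--Witten invariant. The basic constraint of this kind is the following.

\begin{theorem}[{Baraglia--Konno \cite[Corollary 1.3]{BK22}}]\label{thm:BK}
Suppose that $b_1(X)=0$, $b^+(X)\equiv3\pmod4$, and $\SW(X,\s')$ is odd. Let $\XX\to B$ be a smooth family over a compact manifold, with a spin$^c$ structure along the fibers that restricts to $\s'$. Then the index bundle $D$ of the Dirac operators satisfies $c_1(D)\equiv w_2(\Hp)\pmod2$.
\end{theorem}

To apply this to $\delta_X$ one has to compute $c_1(D)$ for a family about which almost nothing is known. This can be done when $c_1(\s')$ is divisible by $8$ (Proposition \ref{prop:odd}). The classes with odd invariant on $E(6)$ are $\pm4f$, where $f$ is the primitive fiber class. For these, the congruence involves an unknown triple cup product and gives no conclusion (Remark \ref{rem:cube}).

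No unknown term arises for the spin structure. However, its invariant is even once $b^+>3$; see Baraglia \cite{Ba}, and the earlier work of Bauer \cite{Bau} and Li \cite{Li}. For $b^+=3$ the following result is known. Here $\alpha(\XX)\in H^2(B;\Z/2)$ is the obstruction to a spin structure along the fibers.

\begin{theorem}[Adachi \cite{Ad}]\label{thm:Ad}
For every smooth family of homotopy $K3$ surfaces, $w_2(\Hp)=\alpha(\XX)$.
\end{theorem}

This is the closest predecessor of Theorem \ref{thm:family}. It concerns $k=1$, where the invariant of the spin structure is odd by Morgan--Szab\'o \cite{MS}. Our theorem concerns $k\geq3$, and it uses half of an even invariant.

The comparison of two $Pin(2)$-equivariant maps through the free zero set of a homotopy is not new. It appears in \cite{Bau,Li}, in the Pin bordism invariants of Furuta--Kametani--Matsue--Minami \cite{FKMM}, and, for diffeomorphisms, in Lin--Mukherjee \cite{LM}. What we add is a comparison map that exists over a family without a spin structure, together with Wu's relation for the resulting zero set.

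\subsection{Outline of the proof}

It is enough to consider families over a closed surface $B$.
\begin{enumerate}
\item The family becomes spin over a circle bundle $P\to B$. The monopole map over $P$ is equivariant for a two-dimensional group $G$ containing $Pin(2)$.
\item A sum of $k$ Hopf maps gives a second $G$-equivariant map between the same bundles. Its Seiberg--Witten count is zero.
\item The zeros of a homotopy between the two maps, divided by $G$, form a closed surface $Y$. The projection $Y\to B$ has degree $\SW(X,\s)/2$ modulo $2$.
\item The relation $w_2=w_1^2$ on $Y$ and on $B$ gives the desired identity.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec:statements} contains the precise statements. Step (1) is carried out in Section \ref{sec:monopole}. Steps (2) and (3), and the computation of the tangent bundle of $Y$, occupy Section \ref{sec:surface}. The main theorems are proved in Section \ref{sec:proofs}.

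\section{Statement of the main theorems}\label{sec:statements}

In this section and the next two, $X$ is a closed, connected, oriented, smooth spin 4-manifold with
\begin{equation}\label{eq:hyp}
H^1(X;\Z/2)=0,\qquad \sigma(X)=-16k,\qquad b^+(X)=4k-1,\qquad k\geq3.
\end{equation}
Thus $b_1(X)=0$, the spin structure $\s$ is unique, and its Seiberg--Witten moduli space has expected dimension zero. We abbreviate $\SW(X,\s)$ to $\SW(X)$. Its sign depends on an orientation of $H^+(X)$ and plays no role in the statements.

A smooth family is a fiber bundle $\pi\colon\XX\to B$ over a CW complex with fiber $X$ and structure group $\Diff^+(X)$. Its tangent bundle along the fibers is denoted by $T_B\XX$. Since $H^1(X;\Z/2)=0$, the Serre spectral sequence gives, for connected $B$, an exact sequence
\[
0\to H^2(B;\Z/2)\xrightarrow{\pi^*}H^2(\XX;\Z/2)\to H^2(X;\Z/2).
\]

\begin{definition}
The spin obstruction of $\XX$ is the unique class $\alpha(\XX)\in H^2(B;\Z/2)$ with $\pi^*\alpha(\XX)=w_2(T_B\XX)$.
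\end{definition}

\begin{theorem}\label{thm:family}
Suppose that $X$ satisfies \eqref{eq:hyp} and that $\SW(X)\equiv2\pmod4$. Then every smooth family $X\to\XX\to B$ satisfies
\[
w_2(\Hp)=k\,\alpha(\XX).
\]
\end{theorem}

\begin{remark}
Neither $k\geq3$ nor the congruence can be dropped. Let $n$ be even, and consider the holomorphic involution of $E(n)$ that is $-1$ on the fibers. It fixes a K\"ahler class. It acts by $-1$ on $H^{2,0}$, because the quotient surface is rational. The associated family over $\R P^2$ therefore has $w(\Hp)=(1+a)^{2n-2}$, where $a$ generates $H^1(\R P^2;\Z/2)$. In particular $w_2(\Hp)\neq0$. The identity thus fails for $E(4)$, where $k=2$ and $\SW=\pm2$, and for $E(8)$, where $k=4$ and $\SW=\pm20$.
\end{remark}

The next theorem strengthens Theorem \ref{thm:criterion}. The Torelli group of $X^\circ$ is the subgroup of $\pi_0\Diff(X^\circ,\partial)$ that acts trivially on cohomology. It contains $\delta_X$.

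\begin{theorem}\label{thm:twist}
Suppose that $X$ is simply connected and satisfies \eqref{eq:hyp} with $k$ odd, and that $\SW(X)\equiv2\pmod4$. Then $\delta_X$ is non-zero in the abelianization of the Torelli group of $X^\circ$.
\end{theorem}

Together with Theorem \ref{thm:BK}, this gives the following list.

\begin{theorem}\label{thm:elliptic}
Let $n\equiv2\pmod4$, and let $p,q\geq1$ be coprime odd integers. The boundary Dehn twist of $E(n)_{p,q}$ is non-trivial, except possibly when
\[
n\equiv6\pmod8,\qquad n\geq14,\qquad pq\leq3.
\]
\end{theorem}

Within this list, the cases that need Theorem \ref{thm:twist} are $E(6)$ and $E(6)_{1,3}$. The others follow from odd invariants, in the manner of \cite{BK24,Ko}, and we claim no novelty for them.

\section{The monopole map of a family without a spin structure}\label{sec:monopole}

In this section and the next, $B$ is a closed connected surface, not necessarily orientable. We fix a smooth family $\XX\to B$ and a fiberwise metric, and we put $\alpha=\alpha(\XX)$.

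\subsection{Passing to a circle bundle}

Since $H^3(B;\Z)=0$, there is a Hermitian line bundle $L\to B$ with $w_2(L)=\alpha$. Let $p\colon P\to B$ be its unit circle bundle. Let $\T$ be a copy of the unit complex numbers, and let $z\in\T$ act on $P$ as multiplication by $z^2$. We regard both $\T$ and $Pin(2)=U(1)\cup jU(1)$ as groups of unit quaternions, and set
\[
G=(\T\times Pin(2))/\langle(-1,-1)\rangle.
\]
The group $G$ acts on $P$ through $\T$. The quotient is $B$, and every stabilizer is $Pin(2)$. Let $\rho\colon G\to\{\pm1\}$ be the character whose kernel is the identity component. We also write $\rho$ for the corresponding real one-dimensional representation.

\begin{definition}
A twisted bundle is a bundle of right quaternionic Hilbert spaces over $P$ with an action of $\T$ by quaternionic linear isometries, covering the action on $P$, in which $-1$ acts as $-1$. We make it a $G$-bundle by
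\[
[z,g]\cdot\phi=(z\phi)g^{-1}.
\]
\end{definition}

The basic example is $\underline\HH=P\times\HH$, where $\T$ acts on $\HH$ by left multiplication.

\begin{lemma}\label{lem:twisted}
Two twisted bundles of the same finite or countable rank are isomorphic.
\end{lemma}

\begin{proof}
The fiberwise quaternionic isometries form a bundle over $P$. The group $\T$ acts on it by conjugation, and $-1$ acts trivially. It therefore descends to a bundle over $B$, whose sections are the isomorphisms we want. Its fiber is $Sp(N)$, which is 2-connected, or the isometry group of an infinite-dimensional quaternionic Hilbert space, which is contractible. As $\dim B=2$, a section exists.
\end{proof}

\begin{lemma}\label{lem:spin}
The family $p^*\XX\to P$ has a spin structure along the fibers to which the action of $\T$ lifts, with $-1$ acting as the deck transformation.
\end{lemma}

\begin{proof}
We have $w_2(T_B\XX\oplus\pi^*L)=0$. Hence the $SO(4)\times SO(2)$-frame bundle of this sum lifts to a principal bundle $Q\to\XX$ whose group is the preimage of $SO(4)\times SO(2)$ in $Spin(6)$, namely
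\[
(Spin(4)\times\T)/\langle(-1,-1)\rangle.
\]
The quotient $Q/Spin(4)$ is $\pi^*P=p^*\XX$. The principal $Spin(4)$-bundle $Q\to p^*\XX$ is a spin structure along the fibers, and the second factor gives the required action.
\end{proof}

\subsection{Finite-dimensional approximation}

By Lemma \ref{lem:spin}, the Sobolev spaces of positive and negative spinors on the fibers of $p^*\XX$ form twisted bundles. The bundles of imaginary-valued forms are pulled back from $B$, and we let $G$ act on them through $\rho$. The monopole map
\[
\ker d^*\oplus\Gamma(S^+)\to i\Omega^+\oplus\Gamma(S^-),\qquad
(a,\phi)\mapsto(d^+a-q(\phi),\,D\phi+a\cdot\phi)
\]
is $Pin(2)$-equivariant on each fiber. It is also $\T$-equivariant, since $\T$ acts by isomorphisms of Riemannian spin manifolds. Thus it is $G$-equivariant.

We apply the finite-dimensional approximation of Furuta \cite{Fu} and Bauer--Furuta \cite{BF}, in the form for families over a compact base described in \cite[Section 2]{BK22}. It requires an exhaustion of the target by finite-rank subbundles, and we need these to be $G$-invariant. By Lemma \ref{lem:twisted}, the spinor part of the target is a Hilbert sum of copies of $\underline\HH$. The form part is the sum of $\Hp$ and the image of $d^+$, and the latter is a trivial real Hilbert bundle over $B$. These descriptions provide an invariant exhaustion.

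The Dirac operator has quaternionic index $-\sigma(X)/16=k$, and $d^+$ is injective on $\ker d^*$ with cokernel $\Hp$. Using Lemma \ref{lem:twisted} once more, we can write the approximating bundles as
\begin{equation}\label{eq:VW}
V=\underline\HH^{N}\oplus\underline\HH^k\oplus U,\qquad
W=\underline\HH^N\oplus U\oplus(p^*\Hp\otimes\rho).
\end{equation}
Here $U$ is the tensor product of $\rho$ with a real vector bundle pulled back from $B$. Let $D(V)$ and $S(V)$ be the disk and sphere bundles of a suitably large radius, which we rescale to $1$. The approximation is a fiber-preserving $G$-map
\[
F\colon D(V)\to W
\]
with the following properties.
\begin{enumerate}
\item[(F1)] $F$ has no zeros on $S(V)$.
\item[(F2)] On the $U(1)$-fixed set $D(U)$, the map $F$ is the inclusion $U\subset W$.
\item[(F3)] Let $u\in P$, and let $h\in\Hp_{p(u)}$ be non-zero and small. After a small $U(1)$-equivariant perturbation making $F_u$ transverse to $h$, the set $F_u^{-1}(h)$ consists of finitely many free $U(1)$-orbits, whose signed count is $\pm\SW(X)$.
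\end{enumerate}
Property (F3) is the identification of the Seiberg--Witten invariant with the degree of the monopole map \cite[Proposition 3.3]{BF}; see also \cite[Section 2]{BK22}.

The group $G$ acts freely on $V\setminus U$. Indeed, an element fixing a point of $P$ lies in $Pin(2)$, and $Pin(2)$ acts freely on non-zero quaternionic vectors.

\section{Construction of a surface from the monopole map}\label{sec:surface}

\subsection{A comparison map}

Let $\T$ act on $\im\HH$ by conjugation, and put
\[
\Lambda=(P\times\im\HH)/\T\longrightarrow B.
\]
Conjugation by $z$ fixes $i$ and multiplies $\mathbb Cj$ by $z^2$. Hence $\Lambda\cong\R\oplus L$ as a real bundle, and
\begin{equation}\label{eq:Lambda}
w_2(\Lambda)=\alpha.
\end{equation}
The Hopf map $\mu(q)=qi\bar q$ satisfies
\[
\mu(zqg^{-1})=\rho([z,g])\,z\,\mu(q)\,z^{-1}.
\]
It therefore defines a $G$-map $\underline\HH\to p^*\Lambda\otimes\rho$ that vanishes only on the zero section.

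\begin{lemma}\label{lem:embed}
There is an injective bundle map $\iota\colon\Lambda^{\oplus k}\to\Hp$. It is not surjective on any fiber.
\end{lemma}

\begin{proof}
The Stiefel manifold of $3k$-frames in $\R^{4k-1}$ is $(k-2)$-connected. Since $k\ge3$, it is simply connected, so every bundle over $B$ with this fiber has a section. The last claim holds because $3k<4k-1$.
\end{proof}

In terms of \eqref{eq:VW}, define a $G$-map $F_0\colon D(V)\to W$ by
\[
F_0(w,\,q_1,\dots,q_k,\,v)=\bigl(w,\ v,\ \iota(\mu(q_1),\dots,\mu(q_k))\bigr).
\]
It satisfies (F1) and (F2). Moreover, it misses every $h\in\Hp$ outside the image of $\iota$.

\subsection{The zeros of a homotopy}

Let $I=[0,1]$, and consider
\[
\Phi\colon D(V)\times I\to W,\qquad \Phi(\cdot,t)=(1-t)F_0+tF.
\]
By (F1) and (F2), the zeros of $\Phi$ on $S(V)\times I$ form a compact subset of
\[
(S(V)\setminus U)\times(0,1).
\]
The group $G$ acts freely on this manifold, so on it $\Phi$ is a section of a vector bundle over the quotient. We may therefore add a small $G$-equivariant term, compactly supported in this manifold, that makes $\Phi|_{S(V)\times I}$ smooth near its zeros and transverse to zero. We extend the added term radially over $D(V)\times I$ and keep the name $\Phi$. The map is unchanged at $t=0,1$ and on $D(U)\times I$.

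Put
\[
Z=\Phi^{-1}(0)\cap(S(V)\times I),\qquad Y=Z/G.
\]
The set $Z$ is a closed manifold with a free $G$-action, and
\[
\dim Z=\dim P+\rk V-\rk W=3+4k-(4k-1)=4.
\]
Hence $Y$ is a closed surface, possibly empty or disconnected. The projection $Z\to P$ induces a smooth map $\varphi\colon Y\to B$.

\begin{proposition}\label{prop:degree}
The integer $\SW(X)$ is even, and the degree of $\varphi$ modulo $2$ is $\SW(X)/2$.
\end{proposition}

\begin{proof}
Let $b$ be a regular value of $\varphi$, and choose $u\in P$ above $b$. Then the restriction of $\Phi_u$ to $S(V_u)\times I$ is transverse to zero. Its zero set $Z_u$ satisfies
\[
\varphi^{-1}(b)=Z_u/Pin(2).
\]
Orient $V_u$ and $W_u$, and let $\xi$ be the vector field generating the $U(1)$-action. The orbit of $x\in Z_u$ has a sign, determined by the isomorphism
\[
d\Phi_u\colon T_x(S(V_u)\times I)/\R\xi_x\longrightarrow W_u.
\]

We first show that the sum of these signs over $Z_u/U(1)$ is $\pm\SW(X)$. Choose a small $h\in\Hp_b$ outside the image of $\iota$. By transversality, the preimage of $h$ in $S(V_u)\times I$ is a small equivariant displacement of $Z_u$, with the same signs. The preimage of $h$ in $D(V_u)\times I$ is compact. It misses the $U(1)$-fixed set by (F2), and it misses $t=0$ by the choice of $h$. Perturb $\Phi_u$ equivariantly under $U(1)$, relative to $S(V_u)\times I$, to make it transverse to $h$. The quotient of the preimage by $U(1)$ is then a compact oriented 1-manifold. Its boundary consists of a copy of $Z_u/U(1)$ and of the orbits at $t=1$. The claim now follows from (F3).

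Next we show that $j$ preserves the signs. Put $r=\rk U$. The element $j$ preserves the orientation of quaternionic spaces and acts by $-1$ on the real summands. It therefore multiplies the orientation of $S(V_u)\times I$ by $(-1)^r$, and that of $W_u$ by $(-1)^{r+4k-1}$. It also sends $\xi$ to $-\xi$. The product of these three signs is $+1$.

Thus $j$ divides $Z_u/U(1)$ into pairs of points with equal signs. These pairs are the points of $\varphi^{-1}(b)$. It follows that $\SW(X)$ is twice a signed count of $\varphi^{-1}(b)$.
\end{proof}

\subsection{The tangent bundle of the surface}

\begin{proposition}\label{prop:wu}
If $\Hp$ is orientable, then
\[
\varphi^*\bigl(w_2(\Hp)+k\alpha\bigr)=0\quad\text{in }H^2(Y;\Z/2).
\]
\end{proposition}

\begin{proof}
Let $\ell\to Y$ be the real line bundle associated with the principal $G$-bundle $Z\to Y$ and the representation $\rho$. Let $E\to Y$ be the real rank $4$ bundle associated with the representation $[z,g]\cdot q=zqg^{-1}$ on $\HH$.

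Transversality gives an isomorphism of $G$-bundles over $Z$,
\[
TZ\oplus W\cong T(S(V)\times I)\cong TP\oplus V.
\]
Here $TP\cong p^*TB\oplus\R$ equivariantly. The bundle $TZ$ is the sum of the pullback of $TY$ and the adjoint representation of $G$, which is $\R\oplus\rho$. Dividing by $G$ and using \eqref{eq:VW}, we obtain
\begin{equation}\label{eq:KO}
TY+(\R\oplus\varphi^*\Hp)\otimes\ell=\varphi^*TB+kE\quad\text{in }KO(Y).
\end{equation}

The bundle $E$ is oriented. Its class $w_2$ equals that of either rank $3$ bundle associated with it by the two projections $SO(4)\to SO(3)$. One of these comes from the representation $[z,g]\cdot y=zyz^{-1}$ on $\im\HH$, and is therefore $\varphi^*\Lambda$. By \eqref{eq:Lambda},
\[
w_1(E)=0,\qquad w_2(E)=\varphi^*\alpha.
\]
The bundle $A=\R\oplus\varphi^*\Hp$ is orientable of rank $4k$. Since $4k$ and $\binom{4k}2$ are even,
\begin{align*}
w_1(A\otimes\ell)&=4k\,w_1(\ell)=0,\\
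w_2(A\otimes\ell)&=w_2(A)+\binom{4k}{2}w_1(\ell)^2=\varphi^*w_2(\Hp).
\end{align*}
Consequently \eqref{eq:KO} gives
\[
w_1(Y)=\varphi^*w_1(B),\qquad
w_2(Y)=\varphi^*\bigl(w_2(B)+w_2(\Hp)+k\alpha\bigr).
\]
Every closed surface satisfies $w_2=w_1^2$. Applying this to $Y$ and to $B$ proves the proposition.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The identity for families}

\begin{proof}[Proof of Theorem \ref{thm:family}]
A class in $H^2(B;\Z/2)$ vanishes if it evaluates to zero on every closed connected surface mapping to $B$. Both sides of the identity are natural under pullback, so we may assume that $B$ is such a surface.

Every orientation-preserving diffeomorphism of $X$ preserves $\s$ up to isomorphism. The invariant $\SW(X)$ is non-zero and changes sign with the orientation of $H^+(X)$. Hence the monodromy preserves this orientation, and $\Hp$ is orientable.

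By Proposition \ref{prop:degree} we have $\varphi_*[Y]=[B]$ modulo $2$. Proposition \ref{prop:wu} then gives
\[
\langle w_2(\Hp)+k\alpha,[B]\rangle
=\langle\varphi^*(w_2(\Hp)+k\alpha),[Y]\rangle=0.\qedhere
\]
\end{proof}

\subsection{Boundary Dehn twists}

We recall the standard passage from twists to families; compare \cite{KM,BK24}.

\begin{lemma}\label{lem:clutch}
Let $X$ be closed, simply connected and spin. Suppose that $\delta_X$ is a product of $g\ge0$ commutators in the Torelli group of $X^\circ$. Then there is a smooth family with fiber $X$ over the closed oriented surface of genus $g$ for which $\alpha\neq0$ and $\Hp$ is trivial.
\end{lemma}

\begin{proof}
Extend diffeomorphisms of $X^\circ$ by the identity over the removed ball. The commutator expression defines a family over a genus $g$ surface with one boundary component. This family contains a product family of balls, and its boundary monodromy is $\delta_X$.

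Let $\gamma\colon[0,1]\to SO(4)$ be the loop defining the twist. Write the collar as $S^3\times[0,1]$, with $S^3\times\{0\}$ bounding the ball. For $\tau\in[0,1]$, rotate the ball by $\gamma(\tau)$ and the sphere $S^3\times\{s\}$ by $\gamma(\tau+(1-\tau)s)$. This is an isotopy of $X$ from the twist to the identity. We use it to extend the family over a disk capping the base.

The centers of the balls form a section. Along this section $T_B\XX$ is clutched by $\gamma$, so it has non-zero $w_2$. Thus $\alpha\ne0$.

The monodromy on $H^2(X;\R)$ is trivial, so $\Hp$ is a family of maximal positive subspaces of one fixed space. Orthogonal projection onto a fixed maximal positive subspace trivializes it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:twist} and \ref{thm:criterion}]
If $\delta_X$ vanished in the abelianization of the Torelli group, Lemma \ref{lem:clutch} would give a family with $w_2(\Hp)=0$ and $\alpha\neq0$. Since $k$ is odd, this contradicts Theorem \ref{thm:family}. In particular $\delta_X\neq1$.
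\end{proof}

For the remaining statements we also need the criterion that comes from odd invariants. It is a form of the argument of Baraglia--Konno \cite{BK24} and Konno \cite{Ko}, and we include its short proof.

\begin{proposition}\label{prop:odd}
Let $X$ be closed, simply connected and spin, with $\sigma(X)=-16k$ for an odd $k$ and $b^+(X)\equiv3\pmod4$. Suppose that $\SW(X,\s')$ is odd for some $\s'$ with $c_1(\s')\in8H^2(X;\Z)$. Then $\delta_X\neq1$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{lem:clutch} gives a family $\XX\to S^2$ with $\alpha\ne0$ and $\Hp$ trivial. Let $x\in H^2(\XX;\Z)$ be the pullback of the positive generator of $H^2(S^2;\Z)$, so that $x$ reduces to $w_2(T_B\XX)$. By the Wang sequence, there is $y\in H^2(\XX;\Z)$ such that $8y$ restricts to $c_1(\s')$.

For each $m\in\Z$ there is a spin$^c$ structure along the fibers with Chern class $c=x+2my$. The families index theorem gives
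\begin{equation}\label{eq:index}
J(m):=\langle c_1(D),[S^2]\rangle=\frac1{48}\langle c^3-p_1(T_B\XX)\,c,[\XX]\rangle.
\end{equation}
This is an integer-valued polynomial in $m$ of degree at most three, and $J(0)=-3\sigma(X)/48=k$. With $\Delta$ denoting the forward difference,
\[
J(4)=J(0)+4\Delta J(0)+6\Delta^2J(0)+4\Delta^3J(0)\equiv k\equiv1\pmod2.
\]
But $J(4)$ is even by Theorem \ref{thm:BK}, a contradiction.
\end{proof}

\subsection{Elliptic surfaces}

Let $n\ge2$ be even and let $p,q$ be coprime and odd. The manifolds $E(n)_{p,q}$ and $E(n)_K$ are simply connected and spin, with $\sigma=-8n$ and $b^+=2n-1$. Thus $k=n/2$ and $b^+=4k-1$.

Let $f$ be the primitive class in the direction of the fiber. The basic classes are even multiples of $f$, and we record the invariants in the Laurent polynomial whose coefficient of $s^m$ is the invariant of the class $2mf$. Up to an overall sign, these polynomials are
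\begin{align}
E(n)_{p,q}&\colon\quad (s^{pq}-2+s^{-pq})^{k-1}\sum_{|a|\le\frac{p-1}2}s^{qa}\sum_{|b|\le\frac{q-1}2}s^{pb},\label{eq:log}\\
E(n)_K&\colon\quad (s-2+s^{-1})^{k-1}\,\Delta_K(s).\label{eq:knot}
\end{align}
Here $\Delta_K$ is the symmetrized Alexander polynomial. For these formulas see \cite{FS97}, \cite[Section 3.3]{GS} and \cite{FS98}. The constant term is the invariant of the spin structure. For odd $k$, Proposition \ref{prop:odd} applies whenever some $s^m$ with $4\mid m$ has an odd coefficient.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The exponents in \eqref{eq:log} are the integers
\[
m=pqi+qa+pb,\qquad |i|\le k-1,\quad |a|\le\tfrac{p-1}2,\quad |b|\le\tfrac{q-1}2.
\]
Reducing modulo $p$ and modulo $q$ shows that $m$ determines $(i,a,b)$. The coefficient of $s^m$ is therefore $\pm\binom{2k-2}{k-1+i}$. It is $\pm1$ when $i=k-1$.

If $n\equiv2\pmod8$, take $(i,a,b)=(k-1,0,0)$. Then $4\mid m$, and Proposition \ref{prop:odd} applies.

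Suppose that $n\equiv6\pmod8$ and $pq>3$. By symmetry we may assume that $q\ge5$. Take $(i,a,b)=(k-1,0,2)$. Then $m\equiv2p(q+1)\equiv0\pmod4$, and Proposition \ref{prop:odd} applies again.

If $n=6$, the constant term is $\pm\binom42=\pm6$ for all $p,q$. Theorem \ref{thm:twist} applies with $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E6}]
Only the knot surgeries remain. Write $\Delta_K(s)=\sum a_is^i$ with $a_{-i}=a_i$. The coefficient $a_0$ is odd, since $\Delta_K(1)=1$. By \eqref{eq:knot}, the invariant of the class $2mf$ on $E(6)_K$ is, up to an overall sign,
\[
c_m=a_{m-2}-4a_{m-1}+6a_m-4a_{m+1}+a_{m+2}.
\]
If $a_2$ is even, then
\[
c_0=6a_0-8a_1+2a_2\equiv2\pmod4,
\]
and Theorem \ref{thm:twist} applies. If $a_2$ is odd, then
\[
\sum_{r\ge1}c_{4r}\equiv\sum_{r\geq1}(a_{4r-2}+a_{4r+2})\equiv a_2\equiv1\pmod2.
\]
Hence some $c_{4r}$ is odd, and Proposition \ref{prop:odd} applies.
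\end{proof}

\begin{remark}\label{rem:cube}
For $E(6)$ the polynomial is $s^2-4s+6-4s^{-1}+s^{-2}$, so the only classes with odd invariant are $\pm4f$. Suppose that $\XX\to S^2$ is a family with $\alpha\neq0$, and let $y$ in \eqref{eq:index} extend $f$. Then $\Delta^2J(0)=\langle y^3,[\XX]\rangle$, and therefore
\[
J(\pm2)\equiv3+\langle y^3,[\XX]\rangle\pmod2.
\]
Theorem \ref{thm:BK} thus says only that $\langle y^3,[\XX]\rangle$ is odd. It is Theorem \ref{thm:family} that excludes the family.

Proposition \ref{prop:odd} also fails to apply to $E(6)_K$ for every knot of genus one, since all odd coefficients then have $1\le|m|\le3$. The twist knots give infinitely many pairwise non-diffeomorphic manifolds of this kind, and Theorem \ref{thm:twist} applies to each of them.
\end{remark}

\end{document}
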